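\documentclass[11pt]{amsart}
\usepackage{amssymb,bbm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\newcommand{\SSt}{\mathsf{SS}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tQ}{\widetilde{\QQ}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\one}{\mathbbm{1}}
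\newcommand{\oss}{\mathbbm{1}^{\mathrm{ss}}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oU}{\overline{U}}
\newcommand{\Ut}{\overline{U}(\XX)_{\mathsf{tor}}}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\title[The composition algebra is a bialgebra]{A short proof that the composition
Hall algebra of a weighted projective line is a bialgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burban and Schiffmann that the composition
subalgebra of the Hall algebra of a weighted projective line is a topological bialgebra,
including its intrinsic description and the triangular decomposition of its reduced
Drinfeld double. The proof rests on one recursion for the coefficients of the coproduct of
a line bundle. It uses neither stability conditions nor the representation theory of
quivers. We also show how the realization of quantum affine algebras in domestic type, and
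the modular action and PBW decomposition in tubular type, follow from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Ringel \cite{Ringel} and Green \cite{Green} realized the positive half of a quantized
Kac--Moody algebra inside the Hall algebra of a quiver. Kapranov \cite{Ka} found a loop
counterpart for coherent sheaves on $\PP^1$, and Schiffmann \cite{S1} extended it to a
weighted projective line $\XX$. He introduced the composition subalgebra $U(\XX)$ of the
Hall algebra $H(\XX)$. Its generators are those coming from $\PP^1$, the exceptional simple
sheaves and the Cartan part. To form the Drinfeld double of $U(\XX)$, one has to know that
it is closed under Green's comultiplication.

This is the content of the theorem of Burban and Schiffmann \cite[Section 5]{BS}, on which
their study of the double is based. It says that $U(\XX)$ is a \emph{topological
subbialgebra} of $H(\XX)$ and that its reduced Drinfeld double $DU(\XX)$ has a triangular
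decomposition. Moreover, $U(\XX)$ has intrinsic generators: the Cartan part, all line
bundles, and the sums $\one_\alpha$ of all torsion sheaves of a given class $\alpha$. The
proof in \cite{BS} constructs a generic stability condition on torsion sheaves and
classifies its semi-stable objects by means of cyclic quivers. It then applies the
Harder--Narasimhan recursion and Ringel's theorem on Dynkin quivers. Finally, it expands
the coproduct of $\kO$ over the isomorphism types of its quotients and compares the result
with an explicit formula on $\PP^1$.

We prove the same theorem (Theorem \ref{T:main}) without any of these steps. Let
$\Theta_{L,M}$ be the coefficient of a line bundle $M$ in the coproduct of a line bundle
$L$. By coassociativity, the line bundles, these coefficients and the Cartan part generate
a bialgebra. Now $[L]$ is a $v$--commutator of an exceptional simple sheaf and a smaller
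line bundle. Applying the comultiplication to this identity gives a recursion which reduces
every $\Theta_{L,M}$ to the coefficients coming from $\PP^1$. Hence that bialgebra is
$U(\XX)$. A count of morphisms from line bundles to torsion sheaves then yields the
intrinsic generators.

Several ingredients are known. The shape of the coproduct of a line bundle goes back to
\cite{Ka}, and the commutator identity is used in \cite{BS} to show that $U(\XX)$ contains
all line bundles. Counting morphisms according to their images is a standard device, see
for example \cite{Br}. Lin \cite{Lin} and Plamondon and Schiffmann \cite{PS} take the
intrinsic generators as a definition. The algebra so defined is known to be a bialgebra
(see \cite[Section 4]{PS} and \cite{S2}), but one still has to identify it with the algebra
of \cite{S1}. To our knowledge, the new point is that the recursion \eqref{E:recursion}
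makes this identification and proves the bialgebra property at the same time.

In the last section we deduce the two principal applications given in
\cite[Section 7]{BS}, which concern domestic and tubular weighted projective lines. There
we adapt Schiffmann's argument on Harder--Narasimhan strata \cite{S3}, which was extended
to weighted curves in \cite{Lin}. See also \cite{Ne} for slope factorizations and
\cite{RZ} for an approach by mutations. We do not revisit the results of \cite{BS} on
perpendicular categories and on the tensor factors of the torsion subalgebra.

\vspace{1mm}
\noindent
\emph{Notation}. We work over $k=\FF_q$ and put $v=q^{-1/2}$ and $\tQ=\QQ[\sqrt q]$. For an
object $Z$ we set $a_Z=|\Aut(Z)|$. Its class in the Grothendieck group is $\overline Z$,
but we omit the bar inside the Euler form and in subscripts.

\section{Hall algebras and their Drinfeld doubles}

Consider the category of coherent sheaves on a weighted projective line, or the category
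of representations of an acyclic quiver. Let $K$ be its Grothendieck group,
$\langle-,-\rangle$ its Euler form and
$(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$.

Let $\oH$ be the $K$--graded space of finitely supported $\tQ$--valued functions on
isomorphism classes of objects, with its basis of characteristic functions $[Z]$. For $a$
and $b$ homogeneous of classes $\alpha$ and $\beta$, put
$$
(a*b)(Z)=\sum_{Y\subseteq Z}a(Z/Y)\,b(Y),\qquad
ab=v^{-\langle\alpha,\beta\rangle}\,a*b .
$$
The second product makes $\oH$ into the twisted Hall algebra. A graded subspace is closed
under one of these products if and only if it is closed under the other. The extended Hall
algebra is $H=\oH\otimes\tQ[K]$, with $K_\alpha[Z]=v^{-(\alpha,Z)}[Z]K_\alpha$. The
comultiplication is
\begin{equation}\label{E:Delta}
\Delta\bigl([Z]K_\alpha\bigr)=\sum_{Y\subseteq Z}v^{-\langle Z/Y,Y\rangle}\,
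\frac{a_{Z/Y}\,a_Y}{a_Z}\;[Z/Y]K_{Y+\alpha}\otimes[Y]K_\alpha .
\end{equation}
The sum may be infinite. We write $\Delta_{\beta,\gamma}$ for its component in
$H[\beta]\otimes H[\gamma]$. By Green's theorem, $\Delta$ is a coassociative algebra
homomorphism to the completed tensor product \cite{Green, S2}. A graded subalgebra
$U\subseteq H$ is a \emph{topological subbialgebra} if
$\Delta_{\beta,\gamma}(U)\subseteq U\otimes U$ for all $\beta,\gamma$.

Green's pairing is $\bigl([Y]K_\alpha,[Z]K_\beta\bigr)=v^{-(\alpha,\beta)}\delta_{Y,Z}/a_Z$.
Let $U$ be a topological subbialgebra containing $\tQ[K]$. Its \emph{reduced Drinfeld
double} $DU$ is generated by two copies $U^\pm$ of $U$, subject to $K_\alpha^+K_\alpha^-=1$
and, in Sweedler's notation,
\begin{equation}\label{E:double}
\sum \bigl(a^{(2)},b^{(1)}\bigr)\,a^{(1)-}\,b^{(2)+}
=\sum \bigl(a^{(1)},b^{(2)}\bigr)\,b^{(1)+}\,a^{(2)-}\qquad(a,b\in U).
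\end{equation}
Both sums are finite. We write $K_\alpha=K_\alpha^+$. For the whole Hall algebra,
multiplication is an isomorphism of vector spaces \cite[Appendix B]{HallEll}
\begin{equation}\label{E:triangH}
\oH^+\otimes\tQ[K]\otimes\oH^-\lar DH .
\end{equation}

\section{Coherent sheaves on a weighted projective line}

Let $\XX$ be the weighted projective line with weights $p_1,\dots,p_n\ge2$ at distinct
points of $\PP^1(k)$. The case $n=0$ is $\PP^1$. Let $\LL$ be the abelian group generated
by $\vec c,\vec x_1,\dots,\vec x_n$ with relations $p_i\vec x_i=\vec c$. We use the
following basic facts, due to Geigle and Lenzing \cite{GL, GL2}.

\medskip\noindent
1. The category $\Coh(\XX)$ is hereditary and has Serre duality
$\Ext^1(F,G)^*\cong\Hom\bigl(G,F(\vec\omega)\bigr)$, where
$\vec\omega=(n-2)\vec c-\sum\vec x_i$. Every sheaf is the direct sum of a vector bundle $V$
and a torsion sheaf $T$, and $\Ext^1(V,T)=0=\Hom(T,V)$. Rank and degree are additive. The
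torsion sheaves are those of rank zero. They have finite length, the non-zero ones have
positive degree, and there are finitely many of each degree.

\medskip\noindent
2. Every line bundle is isomorphic to a unique $\kO\bigl(l\vec c+\sum l_i\vec x_i\bigr)$
with $l\in\ZZ$ and $0\le l_i<p_i$. We call $l_i$ its \emph{$i$-th coordinate}. A line
bundle has endomorphism ring $k$ and is determined by its class, and there are finitely
many of each degree. Non-zero subsheaves of line bundles are line bundles. Every non-zero
sheaf receives a non-zero morphism from some line bundle.

\medskip\noindent
3. For every line bundle $L$ and every $i$ there is a non-split exact sequence
$$
0\lar L(-\vec x_i)\lar L\lar S_i(L)\lar0
$$
with $S_i(L)$ simple. The $S_i(L)$ are the \emph{exceptional simple sheaves}. We have
$\End\bigl(S_i(L)\bigr)=k$ and $\Ext^1\bigl(S_i(L),L(-\vec x_i)\bigr)=k$. If a line bundle
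$M$ has the same $i$-th coordinate as $L$, then $S_i(M)\cong S_i(L)$ and
$\Hom\bigl(M,S_i(L)\bigr)=k$. Otherwise $\Hom\bigl(M,S_i(L)\bigr)=0$.

\medskip\noindent
4. There is an exact fully faithful functor $\FF:\Coh(\PP^1)\to\Coh(\XX)$ with
extension-closed image and $\FF\bigl(\kO(l)\bigr)=\kO(l\vec c)$. Hence it preserves the
Euler form and induces an algebra homomorphism $\FF:\oH(\PP^1)\to\oH(\XX)$.

\section{The composition subalgebra}

For $\alpha\in K$ of rank zero, let $\one_\alpha\in\oH(\XX)$ be the sum of all torsion
sheaves of class $\alpha$. On $\PP^1$, let $\delta$ be the class of a rational point and
define elements $T_r\in\oH(\PP^1)$ by
$$
1+\sum_{r\ge1}\one_{r\delta}\,t^r=\exp\Bigl(\sum_{r\ge1}\frac{T_r}{[r]_v}\,t^r\Bigr).
$$
We need only the evident fact that the $T_r$ and the $\one_{r\delta}$ generate the same
algebra.

\begin{definition}[\cite{S1, BS}]
Let $\Ut$ be the subalgebra of $\oH(\XX)$ generated by the $\FF(T_r)$, $r\ge1$, and the
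exceptional simple sheaves. Let $\oU(\XX)$ be generated by $\Ut$ and the $[\kO(l\vec c)]$,
$l\in\ZZ$. The \emph{composition algebra} is $U(\XX)=\oU(\XX)\otimes\tQ[K]$.
\end{definition}

\subsection{The coproduct of a line bundle}
In this section $L$, $M$ and $N$ denote line bundles. Put
\begin{equation}\label{E:Theta}
\Theta_{L,M}=v^{-\langle \overline L-\overline M,\,M\rangle}
\sum_{N\subseteq L,\ N\cong M}a_{L/N}\,[L/N].
\end{equation}
This is a linear combination of torsion sheaves of class $\overline L-\overline M$, and it
vanishes if $\deg L<\deg M$. Note that
\begin{equation}\label{E:examples}
\Theta_{L,L}=1,\qquad \Theta_{L,L(-\vec x_i)}=(v^{-1}-v)\,[S_i(L)],\qquad
\Theta_{\kO(l\vec c),\kO(m\vec c)}=\FF\bigl(\Theta_{\kO(l),\kO(m)}\bigr).
\end{equation}
The last equality holds because $\FF$ is bijective on morphisms and preserves cokernels and
the Euler form.

\begin{lemma}\label{L:coproduct}
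With sums over isomorphism classes of line bundles, we have
\begin{align}
\Delta[L]&=[L]\otimes1+\sum_M\Theta_{L,M}K_M\otimes[M],\label{E:DL}\\
\Delta\bigl(\Theta_{L,M}K_M\bigr)&=\sum_N\Theta_{L,N}K_N\otimes\Theta_{N,M}K_M.\label{E:DT}
\end{align}
The second sum is finite.
\end{lemma}

\begin{proof}
The non-zero subsheaves of $L$ are line bundles, and all line bundles have $q-1$
automorphisms. So \eqref{E:DL} is a special case of \eqref{E:Delta}. To get \eqref{E:DT},
compare the terms ending in $\otimes[M]$ on the two sides of
$(\Delta\otimes1)\Delta[L]=(1\otimes\Delta)\Delta[L]$. Only those $N$ with
$\deg M\le\deg N\le\deg L$ contribute.
\end{proof}

\begin{lemma}\label{L:count}
The elements $\Theta_{L,M}$ and the elements $\one_\alpha$ with $\rk\alpha=0$ generate the
same subalgebra of $\oH(\XX)$.
\end{lemma}

\begin{proof}
For $\gamma$ of rank zero, let $e_{L,\gamma}$ be the function on torsion sheaves $T$ of
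class $\gamma$ which counts the epimorphisms $L\to T$. The kernel of such an epimorphism is
a line bundle of class $\overline L-\gamma$, and each subsheaf with quotient $T$ is the
kernel of exactly $a_T$ epimorphisms. Hence
$e_{L,\gamma}=v^{\langle\gamma,M\rangle}\Theta_{L,M}$ if $\overline L-\gamma$ is the class
of a line bundle $M$, and $e_{L,\gamma}=0$ otherwise.

Let $\alpha\neq0$ be the class of a torsion sheaf. For every $T$ of class $\alpha$ there
are $q^{\langle L,\alpha\rangle}$ morphisms $L\to T$, since $\Ext^1(L,T)=0$. Sorting them
by their images gives
$q^{\langle L,\alpha\rangle}\one_\alpha=\sum_{\beta+\gamma=\alpha}\one_\beta*e_{L,\gamma}$,
that is,
$$
\bigl(q^{\langle L,\alpha\rangle}-1\bigr)\one_\alpha-e_{L,\alpha}
=\sum_{\substack{\beta+\gamma=\alpha\\ \deg\beta,\ \deg\gamma>0}}\one_\beta*e_{L,\gamma}.
$$
By induction on $\deg\alpha$, the right-hand side lies in both subalgebras. Therefore
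$e_{L,\alpha}$ lies in the one generated by the $\one_\beta$. Choosing $L$ with
$\langle L,\alpha\rangle\ne0$, which is possible by Fact 2, we see that $\one_\alpha$ lies
in the other one.
\end{proof}

\subsection{A recursion}

\begin{lemma}\label{L:recursion}
Fix $i$ and put $S=S_i(L)$, $L'=L(-\vec x_i)$ and $M'=M(-\vec x_i)$. Let $\varepsilon=1$ if
$L$ and $M$ have the same $i$-th coordinate, and $\varepsilon=0$ otherwise. Then
\begin{align}
[L]&=v^{-1}[S][L']-[L'][S],\label{E:commutator}\\
\Theta_{L,M}&=v^{-1}[S]\,\Theta_{L',M}-v^{-(M,S)}\,\Theta_{L',M}[S]
+\varepsilon\,v^{-(S,\overline L-\overline M)}\,\Theta_{L',M'}.\label{E:recursion}
\end{align}
\end{lemma}

\begin{proof}
We have $\Ext^1(S,L')=k$, while $\Hom(S,L')$, $\Hom(L',S)$ and $\Ext^1(L',S)$ vanish.
Hence $[S][L']=v\bigl([L]+[L'\oplus S]\bigr)$ and $[L'][S]=[L'\oplus S]$. This proves
\eqref{E:commutator}.

Apply $\Delta$ to \eqref{E:commutator}, use $\Delta[S]=[S]\otimes1+K_S\otimes[S]$ and
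\eqref{E:DL}, and collect the terms ending in $\otimes[M]$. The left-hand side gives
$\Theta_{L,M}K_M$. On the right-hand side, the summand $[S]\otimes1$ contributes
$$
v^{-1}[S]\,\Theta_{L',M}K_M-\Theta_{L',M}K_M[S].
$$
The summand $K_S\otimes[S]$ produces second tensor factors of the form $[S]$, $[N][S]$ and
$[S][N]$. The first two are supported on sheaves with torsion. The third contains $[M]$
only if there is an exact sequence $0\to N\to M\to S\to0$. By Fact 3 this means that
$\varepsilon=1$ and $N\cong M'$, and then the coefficient of $[M]$ is $v$. So this summand
contributes $\varepsilon K_S\Theta_{L',M'}K_{M'}$. If $\varepsilon=1$, then
$\overline S+\overline{M'}=\overline M$ and
$\overline{L'}-\overline{M'}=\overline L-\overline M$. Moving the Cartan elements to the
right and cancelling $K_M$, we obtain \eqref{E:recursion}.
\end{proof}

\begin{proposition}\label{P:torsion}
The algebra $\Ut$ is generated by the elements $\Theta_{L,M}$.
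\end{proposition}

\begin{proof}
By Lemma \ref{L:count} for $\PP^1$ and by \eqref{E:examples}, the $\FF(T_r)$ and the
$\Theta_{\kO(l\vec c),\kO(m\vec c)}$ generate the same algebra. By \eqref{E:examples}
again, each exceptional simple sheaf is a multiple of some $\Theta_{L,M}$. It remains to
show that every $\Theta_{L,M}$ lies in $\Ut$.

We use induction on $d=\deg L-\deg M$. For $d<0$ there is nothing to prove. By the
induction hypothesis, the first two terms on the right of \eqref{E:recursion} lie in $\Ut$.
So $\Theta_{L,M}\in\Ut$ in each of the following situations:
\begin{enumerate}
\item[(a)] $L$ and $M$ differ in some coordinate;
\item[(b)] $\Theta_{L(-\vec x_i),M(-\vec x_i)}\in\Ut$ for some $i$.
\end{enumerate}
By (a), we may assume that $L$ and $M$ have the same coordinates. By repeated use of (b),
which does not change $d$, we may assume that these coordinates are all zero. Then
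$L=\kO(l\vec c)$ and $M=\kO(m\vec c)$, and this case was settled above.
\end{proof}

\subsection{The composition algebra is a topological bialgebra}

\begin{theorem}[Burban--Schiffmann]\label{T:main}
Let $\XX$ be any weighted projective line over $\FF_q$.
\begin{enumerate}
\item The algebra $\Ut$ is generated by the $\one_\alpha$ with $\rk\alpha=0$. The algebra
$U(\XX)$ is generated by these elements, the classes of all line bundles and $\tQ[K]$.
\item The algebra $U(\XX)$ is a topological subbialgebra of $H(\XX)$.
\item Multiplication is an isomorphism of vector spaces
$$
\oU(\XX)^+\otimes\tQ[K]\otimes\oU(\XX)^-\lar DU(\XX),
$$
and the canonical homomorphism $DU(\XX)\to DH(\XX)$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{E:commutator} and induction on the sum of the coordinates, every $[L]$ lies
in $\oU(\XX)$. Now apply Proposition \ref{P:torsion} and Lemma \ref{L:count}.

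(2) We have just seen that $U(\XX)$ is generated by the $[L]$, the $\Theta_{L,M}K_M$ and
the $K_\alpha$. By Lemma \ref{L:coproduct}, the coproduct of each generator is a series of
tensor products of elements of $U(\XX)$. For any $d$, only finitely many terms of such a
series have a second factor of degree at least $d$. Hence every graded component of a
product of such series is a finite sum, and lies in $U(\XX)\otimes U(\XX)$. Since $\Delta$
is multiplicative, (2) follows.

(3) This is a formal consequence of (2). The composition of the multiplication map with
$DU(\XX)\to DH(\XX)$ is a restriction of \eqref{E:triangH}, so it is injective. It remains
to prove surjectivity. For this it suffices to show that $a^-b^+\in U(\XX)^+U(\XX)^-$ for
homogeneous $a,b\in\oU(\XX)$.

Attach to a sheaf the pair consisting of its rank and the length of its torsion part, and
order these pairs lexicographically. Passing to a proper quotient lowers the pair. We use
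induction on the largest pair occurring in the support of $a$. By (2),
$$
\Delta(a)=a\otimes1+\sum_ja_jK_{\gamma_j}\otimes a_j',\qquad a_j,a_j'\in\oU(\XX),
$$
where the $a_j$ are supported on proper quotients of sheaves in the support of $a$. So the
left-hand side of \eqref{E:double} is $a^-b^+$ plus finitely many terms
$(a_jK_{\gamma_j})^-b_j^+$ with $b_j\in U(\XX)$. These terms lie in $U(\XX)^+U(\XX)^-$ by
induction, and the right-hand side of \eqref{E:double} lies there as well.
\end{proof}

\begin{corollary}\label{C:generators}
The algebra $DU(\XX)$ is generated by $\tQ[K]$ and the elements $[L]^\pm$.
\end{corollary}

\begin{proof}
By \eqref{E:DL}, the relation \eqref{E:double} for $a=[M]$ and $b=[L]$ reads
$$
(q-1)\bigl([M]^-[L]^+-[L]^+[M]^-\bigr)
=\bigl(\Theta_{L,M}K_M\bigr)^+-\bigl(\Theta_{M,L}K_L\bigr)^- .
$$
If $L\not\cong M$, at most one term on the right is non-zero. Hence the given elements
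generate all $\Theta_{L,M}^\pm$, and Proposition \ref{P:torsion} applies.
\end{proof}

\section{Domestic and tubular weighted projective lines}

The proof of the main theorem is complete, and we turn to its applications. From now on
$\XX$ is domestic or tubular, that is, $\deg\kO(\vec\omega)<0$ or $\deg\kO(\vec\omega)=0$.

\subsection{Factorization by slopes}
For $\mu\in\QQ\cup\{\infty\}$, let $\SSt^\mu$ be the abelian category of semi-stable
sheaves of slope $\deg/\rk=\mu$, see \cite[Section 5]{GL}. There are finitely many
semi-stable sheaves of class $\alpha$, and we write $\oss_\alpha$ for their sum. For
$\nu<\mu$ we have $\Hom(\SSt^\mu,\SSt^\nu)=0$, and Serre duality gives
$\Ext^1(\SSt^\nu,\SSt^\mu)=0$. So Harder--Narasimhan filtrations split. Every sheaf is
uniquely of the form $F=F_1\oplus\dots\oplus F_t$ with $F_j$ semi-stable of increasing
slopes, and $[F]=[F_1]*\dots*[F_t]$. Thus $\oH(\XX)$ is the restricted tensor product of
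its subalgebras $\oH(\SSt^\mu)$, multiplied in the order of increasing slopes. Put
$U^\mu=\oU(\XX)\cap\oH(\SSt^\mu)$.

\begin{proposition}\label{P:slopes}
Multiplication in the order of increasing slopes is an isomorphism of vector spaces
$\overrightarrow{\bigotimes}_\mu\,U^\mu\to\oU(\XX)$.
\end{proposition}

\begin{proof}
Only surjectivity needs proof. Let $u\in\oU(\XX)[\alpha]$. We use induction on the number
of slopes of semi-stable summands of sheaves in the support of $u$. The case of at most
one slope is trivial. Otherwise, choose an irrational number $\nu$ separating two of these
slopes. Write each sheaf as $F=F_-\oplus F_+$, with slopes below and above $\nu$
respectively. The additive function $d=\deg-\nu\rk$ is negative on non-zero subsheaves of
$F_-$ and positive on non-zero quotients of $F_+$. Hence $F_+$ is the unique subsheaf of
$F$ on which $d$ is maximal.

Among the classes $\overline{F_+}$ with $u(F)\neq0$, choose one, say $\gamma$, with
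$d(\gamma)$ maximal. Put $\beta=\alpha-\gamma$, and let $u_\gamma$ be the restriction of
$u$ to the sheaves with $\overline{F_+}=\gamma$. If $u(F)\ne0$, then any subsheaf of $F$ of
class $\gamma$ equals $F_+$, and in that case
$a_F=a_{F_-}a_{F_+}q^{\langle\beta,\gamma\rangle}$. Therefore
$$
\Delta_{\beta,\gamma}(u)=v^{\langle\beta,\gamma\rangle}
\sum_Fu_\gamma(F)\,[F_-]K_\gamma\otimes[F_+].
$$
By Theorem \ref{T:main}, we can write
$\sum_Fu_\gamma(F)[F_-]\otimes[F_+]=\sum_ju_j'\otimes u_j''$, where
$u_j',u_j''\in\oU(\XX)$ are supported on the sheaves $F_-$ and $F_+$ respectively. These
elements involve fewer slopes than $u$. By induction, $u_\gamma=\sum_ju_j'*u_j''$ lies in
the image of the multiplication map. Replace $u$ by $u-u_\gamma$, which has smaller
support, and repeat.
\end{proof}

\begin{proposition}\label{P:ss}
For every $\alpha$ we have $\oss_\alpha\in\oU(\XX)$.
\end{proposition}

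\begin{proof}
We use induction on the rank. Rank zero is covered by Theorem \ref{T:main}. Let
$\rk\alpha>0$ and take $L=\kO(-m\vec c)$ with $m\gg0$. Every semi-stable $F$ of class
$\alpha$ is a vector bundle with $\Ext^1(L,F)=0\ne\Hom(L,F)$. It therefore has exactly
$(q^{\langle L,\alpha\rangle}-1)/(q-1)>0$ subsheaves isomorphic to $L$.

The corresponding quotients are finite in number and have smaller rank. The characteristic
function of the Harder--Narasimhan type of such a quotient is a product
$\oss_{\alpha_1}*\dots*\oss_{\alpha_t}$, and so lies in $\oU(\XX)$ by induction. Let $w$ be
the sum of these functions over the types which occur. Then $w*[L]\in\oU(\XX)$ is a
non-zero constant on the semi-stable sheaves of class $\alpha$. By Proposition
\ref{P:slopes}, its restriction to the semi-stable sheaves also lies in $\oU(\XX)$.
\end{proof}

\subsection{Derived equivalences}
Let $\Phi$ be an equivalence $D^b\bigl(\Rep(Q)\bigr)\to D^b\bigl(\Coh(\XX)\bigr)$ with $Q$
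an acyclic quiver, or an auto-equivalence of $D^b\bigl(\Coh(\XX)\bigr)$ with $\XX$ tubular.
As in \cite{BS}, we use Cramer's theorem \cite{Cramer}, whose proof has been corrected by
Burban and Perniok \cite{BP}. It attaches to $\Phi$, compatibly with composition, an
isomorphism of the reduced Drinfeld doubles of the full Hall algebras. This isomorphism
sends $K_\alpha$ to $K_{\Phi(\alpha)}$, and if $\Phi(Y)\cong Z[m]$ then
\begin{equation}\label{E:Cramer}
\Phi\bigl([Y]^\pm\bigr)=c\,[Z]^{\pm(-1)^m}K_\gamma .
\end{equation}
Here $c\ne0$ and $\gamma$ depend only on the sign, on $m$ and on $\overline Z$. For $m=0$
they equal $1$ and $0$.

Let $C(Q)\subseteq H\bigl(\Rep(Q)\bigr)$ be generated by the simple representations and the
Cartan part. By \cite{Ringel, Green}, it is the Borel part of the quantized enveloping
algebra of $Q$. It contains the class of every exceptional representation \cite{CX}. A
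domestic $\XX$ is derived equivalent to an acyclic affine quiver \cite{GL}.

\begin{theorem}
Let $\XX$ be domestic. Any equivalence
$\Phi:D^b\bigl(\Rep(Q)\bigr)\to D^b\bigl(\Coh(\XX)\bigr)$ induces an isomorphism
$DC(Q)\to DU(\XX)$. It intertwines the automorphisms induced by the Auslander--Reiten
translations.
\end{theorem}

\begin{proof}
We first check that $[E]\in\oU(\XX)$ for every exceptional sheaf $E$. If $E$ is a torsion
sheaf, it is the cokernel of $L(-l\vec x_i)\to L$ for some $L$, $i$ and $0<l<p_i$. This
morphism is unique up to a scalar, so $[E]$ is a multiple of $\Theta_{L,L(-l\vec x_i)}$.

Let $E$ be a vector bundle of slope $\mu$. Being indecomposable, it is semi-stable. As
$\deg\kO(\vec\omega)<0$, Serre duality shows that $\SSt^\mu$ is semi-simple, so $E$ is a
simple object of $\SSt^\mu$. If $F$ is semi-stable of class $\overline E$, then
$\langle E,F\rangle=1$. Hence there is a non-zero morphism $E\to F$. It is injective, and
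thus an isomorphism. So $[E]=\oss_E$, and Proposition \ref{P:ss} applies.

By Corollary \ref{C:generators}, it follows that $DU(\XX)$ is generated by the Cartan part
and the elements $[E]^\pm$ for all exceptional $E$. The same is true of $DC(Q)$. Since
$\Phi$ matches exceptional objects up to shift, \eqref{E:Cramer} gives the isomorphism. The
last claim holds because equivalences commute with Serre functors.
\end{proof}

For tubular $\XX$ we use two results of Lenzing and Meltzer \cite{LM1, LM2}. Every
auto-equivalence of $D^b\bigl(\Coh(\XX)\bigr)$ maps each $\SSt^\mu$ onto a shift of some
$\SSt^\nu$. For every $\mu$, some auto-equivalence maps $\SSt^\mu$ onto $\SSt^\infty$.

\begin{theorem}
Let $\XX$ be tubular. The group $\Aut\bigl(D^b(\Coh(\XX))\bigr)$ acts on $DU(\XX)$ by
algebra automorphisms. Each $U^\mu$ is generated by the $\oss_\alpha$ of slope $\mu$ and is
isomorphic to $\Ut$. Thus Proposition \ref{P:slopes} is a PBW decomposition of $\oU(\XX)$
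into copies of $\Ut$.
\end{theorem}

\begin{proof}
A line bundle is the only semi-stable sheaf of its class. By Theorem \ref{T:main} and
Proposition \ref{P:ss}, the algebra $\oU(\XX)$ is therefore generated by the $\oss_\alpha$.
By \eqref{E:Cramer}, an auto-equivalence permutes the non-zero elements
$(\oss_\alpha)^\pm$ up to scalars and Cartan elements. So it preserves $DU(\XX)$.

The triangular decompositions give $DU(\XX)\cap\oH(\XX)^+=\oU(\XX)^+$. Hence an
auto-equivalence mapping $\SSt^\mu$ onto $\SSt^\infty$ maps $U^\mu$ onto $U^\infty$. It also
maps the $\oss_\alpha$ of slope $\mu$ onto the $\one_\beta$ of rank zero. Finally,
$U^\infty$ is the rank zero part of $\oU(\XX)$. This is $\Ut$, which is generated by the
$\one_\beta$.
\end{proof}

\end{document}
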